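\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\zmod}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\fbar}{\bar{\mathbb{F}}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\QG}{\mathsf{Q}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
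\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Automorphisms and simple Jacobians]{Automorphism groups of curves
with simple Jacobians in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We
classify the groups that occur as the automorphism group of a curve of
genus at least two over $k$ with simple Jacobian. The answer depends on
$p$, and also on whether $k$ is algebraic over $\ff_p$. Over $\fbar_p$
the group is cyclic, with a single exception: the quaternion group of
order $8$ occurs when $p=2$. Together with a theorem of Mauri in
characteristic zero, this settles the problem over every algebraically
closed field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

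We fix an algebraically closed field $k$ of characteristic $p>0$, and
write $\fbar_p$ for the algebraic closure of $\ff_p$ in $k$. Curves are
smooth, projective and geometrically connected. For an abelian variety
$A$ we put $\End^0(A):=\End(A)\otimes\qq$. The letters $q,r,\ell$ stand
for primes, and $\ell\neq p$. We write $\zeta_N$ for a primitive $N$-th
root of unity in $\mathbb{C}$, $\varphi$ for Euler's function, and
$\{a\}$ for the fractional part of a real number $a$. For $n\geq 3$,
$\QG_{2^n}$ is the generalized quaternion group of order $2^n$. The
quaternion algebra over $\qq$ ramified exactly at $2$ and $\infty$ is
denoted by $\hh$.

Let $C$ be a curve of genus $g\geq 2$ over $k$. If $\Jac(C)$ is simple,
then $\Aut(C)$ is a finite group of units in the division algebra
$\End^0(\Jac(C))$. Our aim is to decide which groups arise in this way.

The answer involves one arithmetic condition. Let $N=qr\neq 6$ be a
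product of two distinct primes, and suppose that $p$ is unramified in
$\qq(\zeta_N)$, that is, $p\nmid N$ or $p=2$. Consider the curve
\begin{equation}\label{eq:CN}
 C_N:\quad
 \begin{cases}
  x^r+y^q=1 &\text{if } p\nmid N,\\
  y^2+y=x^r &\text{if } p=q=2,
 \end{cases}
\end{equation}
of genus $\varphi(N)/2$. Let
$H\subseteq(\zmod{N})^\times=\Gal(\qq(\zeta_N)/\qq)$ be the subgroup
generated by the Frobenius element at $p$, and put
\begin{equation}\label{eq:Phi}
 \Phi:=\bigl\{c\in(\zmod{N})^\times \bigm| \{c/q\}+\{c/r\}<1\bigr\},
 \qquad s(c):=\abs{cH\cap\Phi}.
\end{equation}
We call such an $N$ \emph{$p$-admissible} if $-1\notin H$ and the
integers $s(c)$, $c\in(\zmod{N})^\times$, have greatest common
divisor~$1$.

\begin{thm}[Main Theorem]\label{thm:main}
A group $G$ is isomorphic to $\Aut(C)$ for some curve $C$ over $k$ of
genus at least $2$ with simple Jacobian if and only if it is one of the
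following:
\begin{enumerate}
\item[(a)] $\zmod{q^n}$, where $q\neq p$ and $n\geq 0$;
\item[(b)] $\zmod{p}$ or $\zmod{p^2}$;
\item[(c)] $\zmod{N}$, where $N=qr$ is $p$-admissible;
\item[(d)] $\QG_{2^n}$ with $n\geq 3$, provided that $p$ is odd and
  $k\neq\fbar_p$;
\item[(e)] $\QG_8$, provided that $p=2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:finite}
A curve of genus at least $2$ over a finite field of odd characteristic
whose Jacobian is absolutely simple has a cyclic geometric automorphism
group. This statement is false in characteristic $2$.
\end{cor}

\begin{thm}\label{thm:genus}
The curves in Theorem~\ref{thm:main} have the following genera.
\begin{enumerate}
\item[(i)] In cases {\rm(a)} and {\rm(b)}, $\varphi(\abs G)$ divides
  $2g$. In case {\rm(d)}, $\abs{G}/4$ divides $g$. Every sufficiently
  large $g$ with this property occurs.
\item[(ii)] In case {\rm(c)} the only curve is $C_N$.
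\item[(iii)] Let $e\geq 6$, $e\equiv 2\pmod 4$ and $g=2^{e+1}-4$. There
  is a curve $C$ of genus $g$ over $\fbar_2$ such that
  $\Aut(C)\simeq\QG_8$ and $\End^0(\Jac(C))$ is a division algebra
  $\hh\otimes_\qq E$, with $E$ a number field of degree $g$.
\end{enumerate}
\end{thm}

\begin{rem}
In characteristic zero the classification problem was posed and solved
by L.~Mauri \cite{Mau}. His list consists of the cyclic groups of order
$q^n$, the cyclic groups of order $qr\neq 6$, and the groups $\QG_{2^n}$.
He also finds the exact set of genera for the groups of prime power
order, which we do not attempt here. Earlier, Zarhin had realized the
groups of prime order (see for example \cite{Zar1}, and \cite{Zar2} for
hyperelliptic curves in odd characteristic), and Cantoral-Farf\'an,
Lombardo and Voight \cite{CLV} had realized $\QG_8$. The complex curves
$x^r+y^q=1$ were studied by Hazama \cite{Haz} and Goodson \cite{Goo}.
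For the related Fermat quotients of prime exponent and their reductions,
see \cite{FGL}. The existence of simple Jacobians of each genus over
$\fbar_p$ is known; see Chai and Oort \cite{CO}.

Our two tame families are essentially those of \cite{Mau}, but we prove
simplicity by a different method, which also applies to wild covers. We
compute monodromy groups by Larsen's alternative \cite{Kat2}, in the
manner of Katz's work on families of twists \cite{Kat1}, and pass to
closed points by Chebotarev's theorem as in \cite{Cha,CO}.
Noncommutative endomorphism algebras are known to force the splitting of
reductions (cf.~\cite{Ach}), and this is the reason for the hypothesis
$k\neq\fbar_p$ in (d). Case (e) over $\fbar_2$ escapes because $\hh$
ramifies at $2$. To reach it we must control the Frobenius field at the
prime $p$ itself, and for this we use D'Addezio's parabolicity theorem
\cite{DA2}.
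\end{rem}

In Section~\ref{sec:restr} we show that no other group occurs, and we
treat case (c). Section~\ref{sec:fam} constructs the curves in cases (a),
(b) and (d). Section~\ref{sec:two} deals with case (e) and completes the
proofs of the theorems. Two computations with character sums are
deferred to Section~\ref{sec:arith}.

\section{Restrictions on the automorphism group}\label{sec:restr}

In this section $C$ is a curve of genus $g\geq2$ over $k$ whose Jacobian
$J$ is simple. We regard $G:=\Aut(C)$ as a group of units in the division
algebra $D:=\End^0(J)$.

\begin{sect}\label{sub:tate}
We recall the theorems of Tate \cite{Tat}. Let $A$ be an abelian variety
over $\fbar_p$, and $\pi$ its Frobenius endomorphism over a finite field
$F$ over which all endomorphisms are defined. The center of $\End^0(A)$
is $\qq[\pi]$. If this is a field $E$, then $A$ is isogenous to a power
of a simple variety, and $\End^0(A)$ is a central simple $E$-algebra of
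degree $2\dim A/[E:\qq]$. It splits at the finite places prime to $p$,
and its invariant at $v\mid p$ is $[E_v:\qq_p]\,v(\pi)/v(\abs F)$. If $E$
has a real place, then $A$ is supersingular, hence isogenous to a power
of an elliptic curve.
\end{sect}

The first lemma holds in every characteristic; compare
\cite[Section~2]{Mau}.

\begin{lem}\label{lem:basic}
For every subgroup $A\neq1$ of $G$ we have $C/A\simeq\pp^1$. An element
of order $2$ in $G$ is central. A subgroup of order $qr$ is cyclic,
whether or not $q=r$. Every Sylow subgroup is cyclic or generalized
quaternion.
\end{lem}

\begin{proof}
The element $\sum_{a\in A}a\in D$ is annihilated by $a-1$ for every
$a\in A$, so it is zero. Its image is isogenous to $\Jac(C/A)$, which
gives the first claim. The only element of order $2$ in $D^\times$ is
$-1$. A noncyclic group of order $qr$ is a union of $j>1$ subgroups of
prime order that meet pairwise in the identity. Adding up the sums over
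these subgroups gives $j-1=0$ in $D$, which is absurd. Finally, a
$q$-group with no subgroup $(\zmod q)^2$ is cyclic or generalized
quaternion.
\end{proof}

\begin{lem}\label{lem:qr}
Suppose that $G$ contains a cyclic group of order $N=qr$ with
$r\neq q,p$. Then $N\neq6$, either $p\nmid N$ or $p=q=2$, and
$C\simeq C_N$. The subgroup of order $q$ has fixed field $k(x)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}, the subgroups of order $q$, $r$ and $qr$ have
rational fixed fields $k(x)$, $k(y)$ and $k(u)$. Moreover
$k(C)=k(x)\otimes_{k(u)}k(y)$. The extension $k(x)/k(u)$ has two branch
points. The extension $k(y)/k(u)$ has the form $y^q=v$ if $q\neq p$, and
$y^p-y=v$ if $q=p$, where $k(v)=k(u)$. It has two branch points in the
first case and one in the second.

Suppose that the two branch loci are disjoint. We choose $u$ so that
they are $\{0,\infty\}$ and $\{a,a^{-1}\}$, with $a=1$ if $q=p$, and we
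take $x^r=u$. The involution $\iota(u)=1/u$ lifts to $x\mapsto1/x$. If
$q\neq p$, we may scale $v$ so that $\iota(v)=1/v$, and $\iota$ lifts to
$y\mapsto 1/y$. If $q=p$, then $\iota$ fixes the pole of $v$, so
$\iota(v)=b^p-b-v$ for some $b\in k$, and $\iota$ lifts to $y\mapsto b-y$.
The two lifts define an involution of $C$ which inverts the cyclic group
of order $N$. It is not central, contrary to Lemma~\ref{lem:basic}.

If the branch loci have two points in common, then $k(C)=k(u^{1/N})$ for
a suitable $u$, and $g=0$. So they have exactly one common point, which
we put at infinity. If $q\neq p$, we may take $x^r=u$ and $y^q=1-u$. If
$q=p$, then translating $y$ and scaling $x$ gives $y^p-y=x^r$. In both
cases $2g=(q-1)(r-1)$, so $N\neq6$.

It remains to exclude $y^p-y=x^r$ for odd $p$. If $r$ is odd, the
involution $(x,y)\mapsto(-x,-y)$ does not commute with $y\mapsto y+1$. If
$r=2$, the Frobenius eigenvalues over $\ff_p$ are quadratic Gauss sums up
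to sign. Then $J$ is supersingular and hence not simple.
\end{proof}

\begin{prop}\label{prop:twoprimes}
If $\abs G$ has more than one prime divisor, then $G\simeq\zmod N$ and
$C\simeq C_N$ for some $N$ as in \eqref{eq:CN}.
\end{prop}

\begin{proof}
There is a normal subgroup $Z$ of prime order $q$. If $\abs G$ is even,
we take $q=2$. Otherwise all Sylow subgroups are cyclic, so $G$ is
solvable, and we take a minimal normal subgroup. Let $r\neq q$ divide
$\abs G$. Then $Z$ lies in a subgroup of order $qr$, which is cyclic. By
Lemma~\ref{lem:qr}, $C\simeq C_{qr}$, and $p$ divides $qr$ only if
$p=q=2$. The equality $2g=(q-1)(r-1)$ determines $r$, so $q$ and $r$ are
the only prime divisors of $\abs G$. The group $\bar G:=G/Z$ acts
faithfully on the $x$-line, preserves the branch locus of $x$, and
contains the group $\mu_r$ of rotations. We must show that
$\bar G=\mu_r$.

Suppose that $p\nmid qr$. The branch locus is $\mu_r\cup\{\infty\}$. An
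affine map preserving the set $\mu_r$ fixes its centroid $0$, so the
stabilizer of $\infty$ in $\bar G$ is $\mu_r$. If $\bar G\neq\mu_r$, then
$\bar G$ is sharply $2$-transitive on $r+1$ points. It therefore has an
elementary abelian normal subgroup of order $r+1=q^a$. This is a quotient
of a Sylow subgroup of $G$, so either $a=1$ or $q=a=2$. Both cases give
$qr=6$, a contradiction.

Suppose that $p=q=2$, so that $r\geq5$. The only branch point is
$\infty$, and $\bar G$ consists of affine maps. Its translations form an
elementary abelian $2$-group, of order at most $4$ by
Lemma~\ref{lem:basic}. Since $\mu_r$ acts freely on the nonzero
translations, there are none. So $\bar G$ is abelian, and its elements
commute with $\mu_r$ and have the form $x\mapsto\lambda x$. Such a map
lifts to $C$ only if $(\lambda^r-1)x^r=h^2+h$ for some $h\in k(x)$. This
forces $\lambda^r=1$.
\end{proof}

\begin{prop}\label{prop:primepower}
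If $G$ is a nontrivial $p$-group, then it is $\zmod p$, $\zmod{p^2}$ or
$\QG_8$. If $p$ is odd and $k=\fbar_p$, then $G$ does not contain
$\QG_8$.
\end{prop}

\begin{proof}
In the first case $G$ is cyclic or generalized quaternion. Its quotient
by the subgroup of order $p$ acts faithfully on $\pp^1$, so this quotient
is elementary abelian. Only the three listed groups have this property.

In the second case, the center $E$ of $D$ has no real place and $D$
splits away from $p$, by Subsection~\ref{sub:tate}. A subgroup $\QG_8$
would generate a copy of $\hh$ in $D$. Then
$D\simeq(\hh\otimes_\qq E)\otimes_E D'$ for a central simple $E$-algebra
$D'$, say of degree $m$. Since $\hh$ splits at $p$, every local invariant
of $D$ is killed by $m$. But $D$ is a division algebra of degree $2m$
over a number field, so its Brauer class has order $2m$.
\end{proof}

\begin{prop}\label{prop:CN}
The Jacobian of $C_N$ is simple if and only if $N$ is $p$-admissible. In
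that case its endomorphism algebra has degree $\abs H$ over its center.
\end{prop}

\begin{proof}
The curve $C_N$ is a good reduction of the curve $x^r+y^q=1$ in
characteristic zero. For $p=q=2$ one sees this by writing $y^2+y=x^r$ as
$(2y+1)^2=1+4x^r$. In characteristic zero, the forms
$x^{i-1}y^{j-q}dx$ with $i,j\geq1$ and $i/r+j/q<1$ are a basis of the
regular differentials. So the Jacobian has complex multiplication by
$\qq(\zeta_N)$, of type $\Phi$. Let $\pi\in\qq(\zeta_N)$ be the Frobenius
of the reduction over a sufficiently large finite field $F$. The places
$v\mid p$ of $\qq(\zeta_N)$ correspond to the cosets $cH$, and the
Shimura--Taniyama formula \cite[Lemme~5]{Tat} reads
\[ v(\pi)/v(\abs F)=s(c)/\abs H. \]
Note that $s(c)+s(-c)=\abs H$. If $-1\in H$, then all slopes are $1/2$,
and $\Jac(C_N)$ is supersingular and not simple.

Suppose that $-1\notin H$. Two conjugates of $\pi$ with the same
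valuations differ by a root of unity. After replacing $\pi$ by
$\pi^{2N}$, the field $E=\qq(\pi)$ is therefore the fixed field of the
stabilizer of the function $s$. This stabilizer is $H$ by
Lemma~\ref{lem:CM}. Hence $p$ splits completely in $E$, and
$\End^0(\Jac(C_N))$ has degree $\abs H$ over $E$ and invariants
$s(c)/\abs H$. It is a division algebra exactly when these invariants
generate a subgroup of order $\abs H$ in $\qq/\zz$. As
$s(c)+s(-c)=\abs H$, this means that the $s(c)$ are coprime.
\end{proof}

\begin{rem}
Every $N=qr\neq6$ dividing $p-1$ is $p$-admissible. The number $10$ is
$p$-admissible exactly when $p\equiv1\pmod5$, and $14$ exactly when
$p\equiv1,2,4\pmod 7$. For $N=38$ and $p\equiv4\pmod{19}$ we have
$-1\notin H$, but $s$ takes the values $6$ and $3$.

Each $p$ has infinitely many admissible $N$. Let $h$ be an odd prime not
dividing $p-1$, let $r$ divide $(p^h-1)/(p-1)$, and put $N=2r$. Then
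$\abs H=h$. By Lemma~\ref{lem:CM} for the trivial subgroup, $\Phi$ is not
a union of cosets of $H$. So some $s(c)$ is prime to $h$, and $N$ is
$p$-admissible.
\end{rem}

\section{Families of Galois covers}\label{sec:fam}

In this section $G$ is a nontrivial group from case (a), (b), (d) or (e)
of Theorem~\ref{thm:main}. Its order is a power of a prime $q$, possibly
equal to $p$. It has a unique subgroup $Z$ of order $q$, which is central
and lies in every nontrivial subgroup. The algebra
\[ D_G:=\qq[G]\Big/\Bigl(\sum_{z\in Z}z\Bigr) \]
is the field $\qq(\zeta_{\abs G})$ if $G$ is cyclic. If $G=\QG_{2^n}$, it
is a totally definite quaternion algebra, of dimension $2^{n-1}$
over~$\qq$.

\begin{sect}\label{sub:families}
Let $f$ be a monic polynomial of degree $d\geq6$. We define a curve $C_f$
with an action of $G$, such that $C_f/Z$ is the $x$-line and $C_f/G$ is
the $t$-line.
\[
\begin{array}{lllll}
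 & G & t & C_f & w\\[2pt] \hline \\[-9pt]
\text{(T1)} & \zmod{q^n},\ q\neq p & x^m & y^q=x^cf(u) & d\\
\text{(T2)} & \QG_{2^n},\ p\neq2 & x^m+x^{-m} & y^2=x(x^{2m}-1)f(u) & 2d+2\\
\text{(W1)} & \zmod p & x & y^p-y=x+f(u) & d-1,\ d+1\\
\text{(W2)} & \zmod{p^2} & x^p-x & y^p-y=h(x)+f(u) & d-1,\ d+p\\
\text{(W3)} & \QG_8,\ p=2 & x^4+x & y^2+y=x^3+f(u) & 2d-2
\end{array}
\]
Here $u=t$, except that in (W1) and (W2) we also allow $u=1/t$; this
gives the second entry in the last column. That column records the genus
$g$ of $C_f$, through
\[ 2g=\varphi(\abs G)\,w\quad(G\text{ cyclic}),\qquad
   2g=\abs G w/4\quad(G\text{ quaternion}). \]

In (T1), $m=q^{n-1}$, and $c\in\{1,2\}$ is chosen with
$q\nmid c(c+md)$. This is possible for all $d$, except that $d$ must be
even when $\abs G=2$. A generator of $G$ acts by
$(x,y)\mapsto(\xi^qx,\xi^cy)$, where $\xi\in k^\times$ has order $q^n$.
In (T2), $m=2^{n-2}$, and $G$ is generated by $(x,y)\mapsto(\xi^2x,\xi y)$
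and $(x,y)\mapsto(1/x,\sqrt{-1}\,y/x^{m+1})$, where $\xi$ has order $2m$.

In the wild cases (W1)--(W3) we require $d>p$ and $p\nmid d$. In (W2),
$h$ is the polynomial of degree $p^2-p+1$ for which $x^p-x=t$,
$y^p-y=h(x)$ is the equation $(x^p,y^p)=(x,y)+(t,0)$ in Witt vectors of
length two. The group acts by addition of Witt vectors. In (W3) it acts
by $(x,y)\mapsto(x+a,y+a^2x+b)$, where $a,b\in\ff_4$ and $b^2+b=a^3$.

Let $U$ be the affine $t$-line, with $0$ removed in (T1) and whenever
$u=1/t$, and with $\pm2$ removed in (T2). In the tame cases let
$S\subset\mathbb A^d$ be the open set of those $f$ that have $d$ distinct
roots, all in $U$. In the wild cases let $S=\mathbb A^d$.

In (W2) with $u=t$, the substitution $y\mapsto y+x^d$ lowers the degree
of the right hand side to $p(d-1)+1$. In (W3), $y\mapsto y+x^{2d}$ lowers
it to $4d-3$. After this, each equation is a Kummer or Artin--Schreier
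equation over the $x$-line whose branch points stay distinct over $S$,
with constant orders of zeros or poles prime to $q$. So the $C_f$ form a
smooth projective family over $S$, and the Hurwitz formula gives the
listed values of $w$. We fix a finite field $F_0$ over which $G$ acts,
and regard the family as defined over $F_0$.
\end{sect}

\begin{sect}\label{sub:trace}
Let $V$ be the representation of $\pi_1(S)$ on the first
$\qq_\ell$-cohomology of a geometric fiber, and identify
$\bar\qq_\ell$ with $\mathbb C$. Let $R$ be the set of irreducible
representations of $G$ that are nontrivial on $Z$. It is a single Galois
orbit. Since $C_f/Z=\pp^1$ and the character of $G$ on $V$ is rational,
\[ V\otimes\bar\qq_\ell=\bigoplus_{\rho\in R}\rho\otimes W_\rho,
   \qquad \dim W_\rho=w\geq5. \]
The cup product puts $W_\rho$ and $W_{\bar\rho}$ in duality, with values
in $\bar\qq_\ell(-1)$. We have $\rho=\bar\rho$ only if $\abs G=2$ or $G$
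is quaternion. The form on $W_\rho$ is alternating in the first case and
symmetric in the second. Accordingly we put
\[ \s_\rho:=\mathfrak{sp}(W_\rho)\ \ (\abs G=2),\qquad
   \s_\rho:=\mathfrak{so}(W_\rho)\ \ (G\text{ quaternion}), \]
and $\s_\rho:=\mathfrak{sl}(W_\rho)$ otherwise. These Lie algebras are
simple.

Replacing $f$ by $1$ in the tame cases, and by $0$ in the wild cases,
gives a geometrically connected \'etale $G$-cover of $U$. For a finite
extension $F/F_0$ and $t\in U(F)$, let $\sigma_t$ be the Frobenius class
of $t$ in this cover. The fiber of $C_f$ over $t$ is obtained from it by
multiplying $y$ by a $q$-th root of $f(u)$, or by adding to $y$ a root of
$Y^p-Y=f(u)$. Hence the Frobenius class of $t$ in $C_f$ is
$\sigma_t\,z(f(u))$, where $z$ is a surjective homomorphism $F^\times\to Z$
in the tame cases and $F\to Z$ in the wild cases. The points outside $U$,
and the zeros of $f$ in the tame cases, are branch points. Their inertia
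groups contain $Z$ and have no invariants in $\rho$. With the usual
normalization of Frobenius classes, the trace of the geometric Frobenius
of $f\in S(F)$ on $W_\rho$ is therefore $-T_\rho(f)$, where
\begin{equation}\label{eq:trace}
 T_\rho(f):=\sum_{t\in U(F)}\chi_\rho(\sigma_t)\,\omega_\rho(f(u)).
\end{equation}
Here $\chi_\rho$ is the character of $\rho$, and $\omega_\rho$ is the
composite of $z$ with the central character of $\rho$. It is a nontrivial
character, and we set $\omega_\rho(0)=0$ in the tame cases. By
\eqref{eq:trace}, the characteristic polynomials of Frobenius on the
$W_\rho$ have coefficients in $\qq(\chi_\rho)$, are Galois conjugate to
one another, and do not depend on $\ell$.

Let $M$ be the Zariski closure of the image of $\pi_1(S_{\fbar_p})$ in
$\GL(V\otimes\bar\qq_\ell)$, and let $\g:=\Lie(M)$. Since $V$ is pure,
$\g$ is semisimple \cite[1.3.9 and 3.4.1]{Del}.
\end{sect}

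\begin{lem}\label{lem:moment}
For all $\rho,\rho'\in R$,
\[ \dim\Hom_M(\End W_\rho,\End W_{\rho'})\leq
   1+\delta_{\rho,\rho'}+\delta_{\bar\rho,\rho'}. \]
\end{lem}

\begin{proof}
The sheaf $\End W_\rho\otimes\End W_{\rho'}$ is pure of weight $0$, with
trace function $\abs F^{-2}\abs{T_\rho T_{\rho'}}^2$. By the trace
formula and Deligne's bounds \cite[3.3.1]{Del}, the number
\begin{equation}\label{eq:average}
 \abs F^{-d-2}\sum_{f\in S(F)}\abs{T_\rho(f)T_{\rho'}(f)}^2
\end{equation}
differs by $O(\abs F^{-1/2})$ from the trace of the Frobenius of $F$ on
the $M$-coinvariants. The eigenvalues there have absolute value $1$. So
the dimension in question is the upper limit of \eqref{eq:average} as $F$
grows.

We bound \eqref{eq:average} from above by summing over all monic $f$ of
degree $d$, using \eqref{eq:trace} as the definition of $T_\rho$. Write
$\Ex$ for the average over these $f$, and write $T_\rho=\sum X_t$ and
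$T_{\rho'}=\sum Y_t$ as in \eqref{eq:trace}. The values of $f$ at any four
distinct points are independent and uniformly distributed, and
$\Ex X_t=\Ex Y_t=0$. Hence a term
$\Ex X_{t_1}\bar X_{t_2}Y_{t_3}\bar Y_{t_4}$ vanishes if some point occurs
exactly once among the $t_i$. It follows that
\[
 \Ex\abs{T_\rho T_{\rho'}}^2=
 \sum_t\Ex\abs{X_t}^2\sum_t\Ex\abs{Y_t}^2
 +\Bigl|\sum_t\Ex X_t\bar Y_t\Bigr|^2
 +\Bigl|\sum_t\Ex X_tY_t\Bigr|^2+O(\abs F).
\]
Chebotarev's theorem for the cover of $U$ and the orthogonality of
characters give
$\sum_t\Ex X_t\bar Y_t=\delta_{\rho,\rho'}\abs F+O(\abs F^{1/2})$. The
other three sums are special cases of this one, and the lemma follows.
\end{proof}

We need the following condition, which is independent of $\rho$ and
$\ell$.
\begin{itemize}
\item[$(\ast)$] At some closed point of $S$, no positive power of
  Frobenius is a scalar on $W_\rho$.
\end{itemize}

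\begin{lem}\label{lem:star}
Condition $(\ast)$ holds when $d$ is sufficiently large.
\end{lem}

\begin{proof}
Enlarge $F_0$, independently of $d$, so that $\abs{F_0}>(2q\abs G)^2$ and
$\sigma_{t_0}=1$ for some $t_0\in U(F_0)$. If $(\ast)$ fails, then the
Frobenius eigenvalues on $\End W_\rho$ are roots of unity. So
$\abs{T_\rho(f)}^2/\abs{F_0}$ is an algebraic integer for all
$f\in S(F_0)$.

For large $d$ we can find $f\in S(F_0)$ with arbitrarily prescribed
elements $z(f(u))\in Z$ at the points of $U(F_0)$. In the wild cases this
is interpolation. In the tame cases we take $f$ irreducible, using the
prime number theorem for arithmetic progressions in $F_0[t]$.

Divide $U(F_0)$ into blocks of $q$ points with the same class $\sigma_t$,
so that fewer than $q\abs G$ points are left over. On each block let
$z(f(u))$ run through $Z$. The blocks contribute $0$ to \eqref{eq:trace},
so all conjugates of $T_\rho(f)$ have absolute value at most $2q\abs G$.
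If $T_\rho(f)=0$, we change the prescribed element at $t_0$. The new sum
is nonzero, and its conjugates have absolute value at most $4$. In either
case we obtain an $f$ for which all conjugates of
$\abs{T_\rho(f)}^2/\abs{F_0}$ lie strictly between $0$ and $1$. Such a
number is not an algebraic integer.
\end{proof}

\begin{prop}\label{prop:monodromy}
If $(\ast)$ holds, then $\g=\prod\s_\rho$, where the product has one
factor for each set $\{\rho,\bar\rho\}\subseteq R$.
\end{prop}

\begin{proof}
If $\rho\neq\bar\rho$, then $\End W_\rho$ is the sum of the scalars and
$\s_\rho$. If $\rho=\bar\rho$, it is the sum of the scalars, $\s_\rho$,
and the self-adjoint operators of trace zero. By Lemma~\ref{lem:moment}
with $\rho'=\rho$, these summands are irreducible and pairwise
nonisomorphic $M$-modules. In particular $W_\rho$ is irreducible. The
image of $\g$ in $\s_\rho$ is an $M$-submodule, so it is $0$ or
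$\s_\rho$. If it were $0$, then $M$ would act on $W_\rho$ through a finite
group. Each Frobenius normalizes this group, so a power of it would
centralize the group and be a scalar. This contradicts $(\ast)$.

Thus the kernel of $\g\to\s_\rho$ is a maximal ideal. If $\rho$ and
$\rho'$ give the same kernel, then $\s_\rho\simeq\s_{\rho'}$ as
$M$-modules, and Lemma~\ref{lem:moment} forces
$\rho'\in\{\rho,\bar\rho\}$. Since $\g$ is semisimple, it maps onto the
product. The map is injective because $\g$ acts faithfully on $V$.
\end{proof}

\begin{cor}\label{cor:generic}
Suppose that $(\ast)$ holds. Then $\Aut(C_f)=G$ for all geometric points
$f$ of a dense open subset $S^*\subseteq S$. If $k\neq\fbar_p$, there is
an $f\in S(k)$ with $\Aut(C_f)=G$ and $\End^0(\Jac(C_f))=D_G$. In
particular this Jacobian is simple.
\end{cor}

\begin{proof}
Let $S'\subseteq S_{\fbar_p}$ be a smooth connected subvariety whose
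fundamental group has the same image in $\GL(V)$ as that of
$S_{\fbar_p}$. Let $f$ be a geometric generic point of $S'$. By
Proposition~\ref{prop:monodromy} the $W_\rho$ are pairwise nonisomorphic
irreducible $\g$-modules, so the commutant of $\g$ is
$\prod_{\rho\in R}\End(\rho)=D_G\otimes\bar\qq_\ell$. The algebra
$\End^0(\Jac(C_f))$ contains $D_G$ and commutes with $\g$. Hence it
equals $D_G$.

If $\Aut(C_f)$ were not a $q$-group, then by
Proposition~\ref{prop:twoprimes} it would generate a field of degree $2g$
in $D_G$. But $2g>\dim D_G$. So $\Aut(C_f)$ is a cyclic or generalized
quaternion $q$-subgroup of $D_G^\times$ containing $G$. If $G$ is cyclic,
it is already the group of all roots of unity of $q$-power order in $D_G$.
If $G=\QG_{2^n}$, a larger group would contain an element of order $2^n$.
This would generate a field of degree $2^{n-1}=\dim D_G$, whereas $D_G$
is not commutative. Hence $\Aut(C_f)=G$.

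Take $S'=S_{\fbar_p}$. The automorphism scheme of the family is finite
and unramified \cite[1.11]{DM}, so the first assertion follows. For the
second, recall that a compact $\ell$-adic Lie group has open Frattini
subgroup \cite[10.6]{Ser2}. The Frattini quotient of the geometric
monodromy group thus defines a connected finite \'etale cover of
$S_{\fbar_p}$. By Bertini's theorem \cite[6.3]{Jou} it stays connected
over the intersection $S'$ of $S_{\fbar_p}$ with a general line defined
over $\fbar_p$. This $S'$ has full monodromy, and its function field
embeds in $k$.
\end{proof}

\begin{sect}\label{sub:closed}
We turn to closed points. This subsection and the next lemma apply to any
family of curves over a smooth geometrically connected variety $S/F_0$.
Let $\Pi$ be the image of $\pi_1(S)$ in $\GL(V)$. We use three standard
facts.

First, the Frobenius elements of the closed points of any dense open
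subset of $S$ are dense in $\pi_1(S)$ \cite[Theorem~7]{Ser1}. Second,
since $\g$ is semisimple, the Lie algebra of the $\ell$-adic image of
$\pi_1(S_{\fbar_p})$ is all of $\g\cap\End(V)$ \cite[7.9]{Bor}. So if $X$
is a sufficiently small element of this space, then $\gamma=\exp X$ lies
in $\Pi$, and $\qq_\ell[\gamma^j]=\qq_\ell[X]$ for all $j\geq1$. Third,
by Krasner's lemma, a small perturbation of a separable monic polynomial
over a local field of characteristic zero has irreducible factors of the
same degrees, close to the original ones.

Fix $\nu\geq1$ divisible by the order of every root of unity of degree at
most $(2g)^2$ over $\qq$. Let $\pi$ be the Frobenius at a closed point.
No ratio of two distinct eigenvalues of $\pi^\nu$ is a root of unity.
Hence $\qq[\pi^\nu]$ is the center of the endomorphism algebra of the
Jacobian over $\fbar_p$. In particular, this Jacobian is simple if the
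characteristic polynomial of $\pi^\nu$ on $V$ is irreducible over $\qq$.
\end{sect}

\begin{lem}\label{lem:hyperbolic}
Suppose that $V\simeq W$ or $V\simeq W\oplus W$, where $W$ carries a
nondegenerate equivariant alternating or symmetric form with values in
$\qq_\ell(-1)$, and $\g$ is the full Lie algebra of this form. Suppose
that $W$ is a sum of two totally isotropic subspaces $W^+$ and $W^-$.
Then there is a $\gamma\in\Pi$ with the following property. For each
$j\geq1$ and each Frobenius element $\pi$ close enough to $\gamma^j$, the
characteristic polynomial of $\pi^\nu$ on $W$ is irreducible over $\qq$.
\end{lem}

\begin{proof}
Choose a small $X\in\End(W^+)$ with irreducible characteristic
polynomial. After adding a small scalar, we may assume that $X$ and $-X$
have no common eigenvalue. Extend $X$ to $W^-$ by its negative transpose,
and put $\gamma=\exp X$. Let $\pi$ be close to $\gamma^j$, and let $\mu$
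be the similitude factor of $\pi^\nu$, which is close to $1$. The
characteristic polynomial $P\in\qq[T]$ of $\pi^\nu$ on $W$ has exactly
two irreducible factors over $\qq_\ell$, and $\alpha\mapsto\mu/\alpha$
interchanges their roots. This map is complex conjugation on the roots of
$P$, so it preserves the set of roots of every rational factor. Hence $P$
is irreducible.
\end{proof}

\begin{prop}\label{prop:cyclic}
If $G$ is cyclic and $(\ast)$ holds, then $\Jac(C_f)$ is simple for some
$f\in S^*(\fbar_p)$.
\end{prop}

\begin{proof}
For $\abs G=2$ we apply Lemma~\ref{lem:hyperbolic} with $W=V$. Otherwise
take $\ell\equiv1\pmod{\abs G}$, so that the $W_\rho$ are defined over
$\qq_\ell$, and fix $\rho\in R$. By Proposition~\ref{prop:monodromy}, the
elements of $\g\cap\End(V)$ with irreducible characteristic polynomial on
$W_\rho$ form a nonempty $\ell$-adically open set. Those with distinct
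eigenvalues on $V$ form a nonempty Zariski open set. Choose a small $X$
in both sets, and a closed point of $S^*$ whose Frobenius $\pi$ is close
to $\exp X$. The characteristic polynomial of $\pi^\nu$ on $W_\rho$ is
irreducible over $\qq_\ell$, hence over $\qq(\zeta_{\abs G})$. Its norm
to $\qq$ is thus a power of an irreducible polynomial. This norm is the
characteristic polynomial of $\pi^\nu$ on $V$, which is separable. So it
is irreducible.
\end{proof}

\section{Quaternion covers in characteristic two}\label{sec:two}

We now take $p=2$ and consider the family (W3) with
\[ d=2^e-1,\qquad e\geq6,\qquad e\equiv2\pmod4. \]
The genus is $g=2^{e+1}-4$. The set $R$ has one element $\rho$, and
$W:=W_\rho$ is a quadratic space of dimension $g$. It is defined over
$\qq_\ell$, because $\hh$ splits at $\ell$.

By Lemma~\ref{lem:slope}, all Newton slopes of all closed fibers are at
least $1/e$, and some fiber has the slope $1/e$. That fiber is not
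supersingular, so $(\ast)$ holds and $\g=\mathfrak{so}(W)$. Let $S^0$ be
a dense open subset of $S^*$ on which the Newton polygon is constant.
Newton polygons rise under specialization \cite[2.3]{Kat0}, so the
smallest slope on $S^0$ is $1/e$. We enlarge $F_0$ so that
$\abs{F_0}=2^a$ with $e\mid a$.

\begin{sect}\label{sub:crys}
Let $(\MM,\phi)$ be the $F$-isocrystal on $S^0$ given by the first
crystalline cohomology of the family. It comes from an overconvergent
$F$-isocrystal $\MM^\dagger$ \cite{Ete}, and the action of $\QG_8$ and
the cup product extend to $\MM^\dagger$ \cite{Ked}. Fix
$\bar s\in S^0(\fbar_2)$. Let
$\mathbf G(\MM)\subseteq\mathbf G(\MM^\dagger)\subseteq\GL(\MM_{\bar s})$
be the Tannaka groups of the isocrystals without their Frobenius
structures. We use the following three theorems.
\begin{enumerate}
\item[(A)] (Independence of $\ell$; \cite{DA1}, see also
  \cite[Section~1.1]{DA2}.) The geometric monodromy groups of a
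  semisimple overconvergent $F$-isocrystal and of a semisimple
  $\ell$-adic companion have isomorphic identity components over
  algebraically closed coefficient fields. Applied to the
  semisimplification of $\MM^\dagger$, this gives
  $\dim\mathbf G(\MM^\dagger)\geq\dim M$.
\item[(B)] (Parabolicity; \cite[Theorem~1.1.1]{DA2}.) The group
  $\mathbf G(\MM)$ is the stabilizer in $\mathbf G(\MM^\dagger)$ of the
  slope filtration of $\MM_{\bar s}$.
\item[(C)] (\cite[Theorem~2.1]{Cre}.) Let $K/\qq_2$ be unramified of
  degree $a$. Taking Frobenius invariants in the fiber at $\bar s$ is a
  tensor equivalence between unit-root $F^a$-isocrystals on $S^0$ and
  continuous $K$-linear representations of $\pi_1(S^0,\bar s)$. It is
  compatible with pullback to closed points.
\end{enumerate}

Let $\NN\subset\MM$ be the first step of the slope filtration, of slope
$1/e$. Let $B$ be the $\qq_2$-algebra of endomorphisms of
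$(\NN_{\bar s},\phi)$ that commute with $\QG_8$. By the Dieudonn\'e--Manin
theorem, $\End(\NN_{\bar s},\phi)$ is central simple over $\qq_2$, of
degree equal to the rank of $\NN$ and with invariant $\pm1/e$. The
algebra $B$ is the centralizer of $\hh\otimes\qq_2$ in it. So $B$ is
central simple with invariant $\pm1/e-1/2$, which has order $e/2$ in
$\qq/\zz$. In other words,
\begin{equation}\label{eq:B}
 B \text{ is a matrix algebra over a division algebra of odd degree } e/2.
\end{equation}

Apply (C) to the unit-root object $(\NN,2^{-a/e}\phi^a)$. The resulting
representation commutes with $\QG_8$ and with $\phi$ by functoriality. It
is therefore a continuous homomorphism
\[ \theta:\pi_1(S^0,\bar s)\longrightarrow B^\times. \]
Let $\pi$ be the geometric Frobenius at a closed point of degree $j$ over
$F_0$. The eigenvalues of $2^{aj/e}\theta(\pi)$ are the Frobenius
eigenvalues of slope $1/e$ of the fiber.
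\end{sect}

\begin{lem}\label{lem:open}
The Lie algebra $\mathfrak h\subseteq B$ of the image of $\theta$ contains
every element of reduced trace zero.
\end{lem}

\begin{proof}
Extend scalars to an algebraically closed field $L$, and write
$\MM_{\bar s}\otimes L=\rho\otimes W'$. The group
$\mathbf G(\MM^\dagger)$ commutes with $\QG_8$ and preserves the cup
product, so it lies in the orthogonal group of $W'$. By (A) it contains
$\SO(W')$.

The slope decomposition of $\MM_{\bar s}$ gives
$W'=\bigoplus_\lambda W'_\lambda$, where $W'_\lambda$ pairs only with
$W'_{1-\lambda}$. As $1/e\neq1/2$, every automorphism of $W'_{1/e}$
extends to an element of $\SO(W')$ that preserves this decomposition. By
(B), $\mathbf G(\MM)$ maps onto $\GL(W'_{1/e})$. So this is the Tannaka
group of the isocrystal $\NN$. It is contained in the Tannaka group of
$(\NN,2^{-a/e}\phi^a)$, which by (C) is the Zariski closure of the image
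of $\theta$. Thus the image of $\theta$ is Zariski dense in the unit
group of $B\otimes L=\End(W'_{1/e})$.

It follows that $\mathfrak h\otimes L$ is an ideal of
$\mathfrak{gl}(W'_{1/e})$. It is not central, since otherwise the image
of $\theta$ would be finite modulo scalars, while
$\dim W'_{1/e}\geq e/2>1$. Hence it contains $\mathfrak{sl}(W'_{1/e})$.
\end{proof}

\begin{thm}\label{thm:Q8}
There is an $f\in S^0(\fbar_2)$ such that $\End^0(\Jac(C_f))$ is a
division algebra $\hh\otimes_\qq E$, where $E$ is a field of degree $g$.
\end{thm}

\begin{proof}
We first choose $\ell$. Since $g$ is even, $\mathfrak{so}(W)$ contains
invertible operators. Using any one odd prime and
Subsection~\ref{sub:closed}, we find a closed point, with residue field
$F$, at which no Frobenius eigenvalue $\alpha$ satisfies
$\alpha^2=\abs F$. Now let $\ell$ be an odd prime that splits completely
in the field generated by these eigenvalues. Over $\qq_\ell$, the space
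$W$ is a sum of generalized eigenspaces, and the one for $\alpha$ pairs
only with the one for $\abs F/\alpha\neq\alpha$. So $W$ is a sum of two
totally isotropic subspaces. Let $\gamma\in\Pi$ be given by
Lemma~\ref{lem:hyperbolic}.

By \eqref{eq:B}, $B$ has a maximal \'etale subalgebra that is a product
of fields of degree $e/2$. Choose a small generator $Y$ of this
subalgebra with reduced trace zero. By Lemma~\ref{lem:open},
$\beta:=\exp Y$ lies in the image of $\theta$. The reduced characteristic
polynomial of each positive power of $\beta$ is separable, and its
irreducible factors over $\qq_2$ have degree $e/2$.

The group $\Pi$ has an open pro-$\ell$ subgroup, and the image of
$\theta$ has an open pro-$2$ subgroup. Their common quotients are finite.
By Goursat's lemma, the image of $\pi_1(S^0)$ in their product is open,
so it contains $(\gamma^j,\beta^j)$ for some $j\geq1$. Choose a closed
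point $f$ of $S^0$ whose Frobenius $\pi$ has image close to this pair.

Let $P$ be the characteristic polynomial of $\pi^\nu$ on $W$. It is
irreducible over $\qq$, so the center $E=\qq[\pi^\nu]$ of the geometric
endomorphism algebra is a field of degree $g$. The eigenvalues of
$\theta(\pi^\nu)$ have degree $e/2$ over $\qq_2$, and after
multiplication by a power of $2$ they are roots of $P$. So $E$ has a
place of odd degree above $2$. At this place $\hh\otimes E$ does not
split, and hence it is a division algebra. The natural map
$\hh\otimes E\to\End^0(\Jac(C_f))$ is then injective. Both sides have
dimension $4$ over $E$ by Subsection~\ref{sub:tate}, so it is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:genus}]
The prime $p$ is again arbitrary. By Lemma~\ref{lem:basic} and
Propositions~\ref{prop:twoprimes}, \ref{prop:primepower}
and~\ref{prop:CN}, only the listed groups can occur.
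Propositions~\ref{prop:twoprimes} and~\ref{prop:CN} also give existence
and uniqueness in case (c).

The degree of a subfield of $\End^0(\Jac(C))$ divides $2g$, which gives
the divisibility in cases (a) and (b). In case (d) put $m=\abs G/4$. The
dihedral group $G/Z$ of order $2m$ acts tamely on $C/Z=\pp^1$, with short
orbits of sizes $2,m,m$. These lie in the branch locus of $C\to C/Z$,
since every nontrivial stabilizer in $G$ contains $Z$. Thus
$2g+2\equiv2\pmod{2m}$, and $m$ divides $g$.

Automorphism groups and endomorphism algebras do not change under an
extension of algebraically closed fields. So outside case (d) it is
enough to find curves over $\fbar_p$. For $g\geq3$, the curves without
nontrivial automorphisms form a nonempty open subset of the moduli space
\cite{Poo}. The universal family over it has geometric monodromy group
$\mathrm{Sp}_{2g}(\zz_\ell)$ \cite[Section~5]{DM}, so
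Lemma~\ref{lem:hyperbolic} realizes the trivial group.
Lemma~\ref{lem:star} and Proposition~\ref{prop:cyclic} realize the other
groups in (a) and (b). Lemma~\ref{lem:star} and
Corollary~\ref{cor:generic} realize those in (d). Theorem~\ref{thm:Q8}
gives (e) and Theorem~\ref{thm:genus}(iii).

Finally we check that the table in Subsection~\ref{sub:families} contains
every large genus permitted by Theorem~\ref{thm:genus}(i). We need all
large $w$, or all large even $w$ if $\abs G=2$ or $G$ is quaternion. This
is clear for (T1) and (T2). In (W1) and (W2), the choice $u=t$ gives all
large $w\not\equiv-1\pmod p$. The choice $u=1/t$ gives the remaining
class, except in (W1) with $p=2$, where it is not needed.
\end{proof}

Corollary~\ref{cor:finite} is the case $k=\fbar_p$ of
Theorem~\ref{thm:main}.

\section{Arithmetic lemmas}\label{sec:arith}

It remains to prove the two lemmas used in Sections~\ref{sec:restr}
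and~\ref{sec:two}. The first rests on the nondegeneracy of the type
$\Phi$, which is known \cite{Haz,Goo}; we include the short computation.

\begin{lem}\label{lem:CM}
Let $H$ be any subgroup of $(\zmod N)^\times$ not containing $-1$, and
define $s$ by \eqref{eq:Phi}. If $s(bc)=s(c)$ for all $c$, then $b\in H$.
\end{lem}

\begin{proof}
Let $\chi$ be an odd character of $(\zmod N)^\times$. We claim that
$\chi(\Phi):=\sum_{c\in\Phi}\chi(c)$ is nonzero. Recall that the
Bernoulli number $B_{1,\chi}$ of the associated primitive character is
nonzero. The indicator function of $\Phi$ is
\[ 1-\{c/q\}-\{c/r\}+\{c(q+r)/N\}. \]
If $\chi$ has conductor $N$, the first three terms contribute nothing,
and $\chi(\Phi)=\bar\chi(q+r)B_{1,\chi}$. Otherwise we may suppose by
symmetry that $\chi$ has conductor $q$. View it as a character modulo
$q$. There are $\lfloor rj/q\rfloor$ elements of $\Phi$ congruent to $-j$
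modulo $q$, for $0<j<q$. So
\[ \chi(\Phi)=-\sum_{j=1}^{q-1}\chi(j)\lfloor rj/q\rfloor
   =-(r-\bar\chi(r))B_{1,\chi}\neq0. \]

If $\chi$ is also trivial on $H$, then
$\sum_c\chi(c)s(c)=\abs H\chi(\Phi)\neq0$, and the hypothesis on $b$
gives $\chi(b)=1$. Since $-1\notin H$, the odd characters trivial on $H$
generate the group of all characters trivial on $H$. Hence $b\in H$.
\end{proof}

The relation between binary digits and first slopes in the next lemma is
familiar from work on hyperelliptic curves in characteristic two; see
Scholten and Zhu \cite{SZ}.

\begin{lem}\label{lem:slope}
Let $e\geq6$, $e\equiv2\pmod4$ and $d=2^e-1$. For a monic
$f\in\fbar_2[t]$ of degree $d$, the smallest Newton slope of
\[ C_f:\quad y^2+y=x^3+f(x^4+x) \]
is at least $1/e$. It equals $1/e$ for $f=t^d$.
\end{lem}

\begin{proof}
By Ax's theorem \cite{Ax}, if $P$ is a polynomial function of degree at
most $m$ on $\ff_2^n$, then $\sum_x(-1)^{P(x)}$ is divisible by
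$2^{\lceil n/m\rceil}$. Suppose that $f$ is defined over $\ff_{2^n}$, and
write $\Tr$ for the trace to $\ff_2$. The trace of Frobenius on
$H^1(C_f)$ is
\[ -\sum_{x\in\ff_{2^n}}(-1)^{\Tr(x^3+f(x^4+x))}. \]
The map $x\mapsto x^4+x$ is $\ff_2$-linear, and each exponent in $f$ is a
sum of at most $e$ powers of $2$. So the function in the exponent has
degree at most $e$, and the trace has $2$-adic valuation at least $n/e$.
The same holds over every extension of $\ff_{2^n}$. Let $\alpha_i$ be the
Frobenius eigenvalues. It follows that the power series
$\sum_i(1-\alpha_iT)^{-1}$ converges for $v_2(T)>-n/e$. Therefore
$v_2(\alpha_i)\geq n/e$ for all $i$.

Now let $f=t^d$. Choose a noncube $c\in\ff_{2^e}$ and $b\in\fbar_2$ with
$b^3=c$. Replacing $x$ by $bx$ gives the model
\[ y^2+y=cx^3+\omega\,(cx^4+x)^d \]
over $\ff_{2^e}$, where $\omega=c^{d/3}$ is a primitive cube root of
unity. Since $e/2$ is odd, $\Tr(\omega)=1$. For $x\in\ff_{2^e}^\times$ we
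have $cx^4+x\neq0$, and so $(cx^4+x)^d=1$. The trace of Frobenius on this
model is thus
\[ -1+\sum_{x\neq0}(-1)^{\Tr(cx^3)}
   =-2+\sum_{x\in\ff_{2^e}}(-1)^{\Tr(cx^3)}. \]
The last sum is divisible by $2^{e/2}$, again by Ax's theorem. So the
trace is congruent to $2$ modulo $4$. Some eigenvalue must have valuation
at most $1$, and its slope is at most $1/e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach}
J.~D. Achter.
\newblock Split reductions of simple abelian varieties.
\newblock {\em Math. Res. Lett.}, 16, 2009.

\bibitem{Ax}
J.~Ax.
\newblock Zeroes of polynomials over finite fields.
\newblock {\em Amer. J. Math.}, 86:255--261, 1964.

\bibitem{Bor}
A.~Borel.
\newblock {\em Linear algebraic groups}.
\newblock Springer, second edition, 1991.

\bibitem{CLV}
V.~Cantoral-Farf\'an, D.~Lombardo, and J.~Voight.
\newblock Monodromy groups of Jacobians with definite quaternionic
multiplication.
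\newblock arXiv:2303.00804, 2023.

\bibitem{CO}
C.-L. Chai and F.~Oort.
\newblock A note on the existence of absolutely simple Jacobians.
\newblock {\em J. Pure Appl. Algebra}, 155:115--120, 2001.

\bibitem{Cha}
N.~Chavdarov.
\newblock The generic irreducibility of the numerator of the zeta function
in a family of curves with large monodromy.
\newblock {\em Duke Math. J.}, 87:151--180, 1997.

\bibitem{Cre}
R.~Crew.
\newblock $F$-isocrystals and $p$-adic representations.
\newblock In {\em Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure
Math. 46, Part 2, pages 111--138. Amer. Math. Soc., 1987.

\bibitem{DA1}
M.~D'Addezio.
\newblock The monodromy groups of lisse sheaves and overconvergent
$F$-isocrystals.
\newblock {\em Selecta Math. (N.S.)}, 26, 2020.

\bibitem{DA2}
M.~D'Addezio.
\newblock Parabolicity conjecture of $F$-isocrystals.
\newblock {\em Ann. of Math. (2)}, 198, 2023. arXiv:2012.12879.

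\bibitem{Del}
P.~Deligne.
\newblock La conjecture de Weil. II.
\newblock {\em Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem{DM}
P.~Deligne and D.~Mumford.
\newblock The irreducibility of the space of curves of given genus.
\newblock {\em Publ. Math. IH\'ES}, 36:75--109, 1969.

\bibitem{Ete}
J.-Y. \'Etesse.
\newblock Descente \'etale des $F$-isocristaux surconvergents et
rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 35:575--603, 2002.

\bibitem{FGL}
F.~Fit\'e, J.~Gonz\'alez, and J.-C. Lario.
\newblock Frobenius distribution for quotients of Fermat curves of prime
exponent.
\newblock {\em Canad. J. Math.}, 68, 2016.

\bibitem{Goo}
H.~Goodson.
\newblock Sato--Tate distributions of Catalan curves.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 35:87--113, 2023.

\bibitem{Haz}
F.~Hazama.
\newblock Hodge cycles on the Jacobian variety of the Catalan curve.
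\newblock {\em Compositio Math.}, 107:339--353, 1997.

\bibitem{Jou}
J.-P. Jouanolou.
\newblock {\em Th\'eor\`emes de Bertini et applications}.
\newblock Progr. Math. 42. Birkh\"auser, 1983.

\bibitem{Kat0}
N.~M. Katz.
\newblock Slope filtration of $F$-crystals.
\newblock {\em Ast\'erisque}, 63:113--163, 1979.

\bibitem{Kat1}
N.~M. Katz.
\newblock {\em Twisted $L$-functions and monodromy}.
\newblock Ann. of Math. Stud. 150. Princeton Univ. Press, 2002.

\bibitem{Kat2}
N.~M. Katz.
\newblock Larsen's alternative, moments, and the monodromy of Lefschetz
pencils.
\newblock In {\em Contributions to automorphic forms, geometry, and number
theory}, pages 521--560. Johns Hopkins Univ. Press, 2004.

\bibitem{Ked}
K.~S. Kedlaya.
\newblock Full faithfulness for overconvergent $F$-isocrystals.
\newblock In {\em Geometric aspects of Dwork theory}, pages 819--835.
de Gruyter, 2004.

\bibitem{Mau}
L.~Mauri.
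\newblock Automorphism groups of curves with simple Jacobians.
\newblock arXiv:2607.20397, 2026.

\bibitem{Poo}
B.~Poonen.
\newblock Varieties without extra automorphisms. I. Curves.
\newblock {\em Math. Res. Lett.}, 7:67--76, 2000.

\bibitem{SZ}
J.~Scholten and H.~J. Zhu.
\newblock Hyperelliptic curves in characteristic $2$.
\newblock {\em Int. Math. Res. Not.}, (17):905--917, 2002.

\bibitem{Ser1}
J.-P. Serre.
\newblock Zeta and $L$ functions.
\newblock In {\em Arithmetical algebraic geometry}, pages 82--92.
Harper \& Row, 1965.

\bibitem{Ser2}
J.-P. Serre.
\newblock {\em Lectures on the Mordell--Weil theorem}.
\newblock Vieweg, 1989.

\bibitem{Tat}
J.~Tate.
\newblock Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps
fini (d'apr\`es T.~Honda).
\newblock {\em S\'eminaire Bourbaki} 1968/69, Exp.~352.

\bibitem{Zar2}
Yu.~G. Zarhin.
\newblock Hyperelliptic Jacobians without complex multiplication in
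positive characteristic.
\newblock {\em Math. Res. Lett.}, 8:429--435, 2001.

\bibitem{Zar1}
Yu.~G. Zarhin.
\newblock The endomorphism rings of Jacobians of cyclic covers of the
projective line.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136:257--267, 2004.

\end{thebibliography}
\end{document}
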